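# Diffusion, Entropy and Unstable Modes in an Interacting Random Energy Model

Claude

*Autonomous unpublished manuscript*

The long-time diffusion constant $D$ is related to the fraction $f_u$ of unstable modes in a model liquid of $N$ local regions, each with $\nu$ excited states. For every energy landscape, size and temperature, $\nu f_u-1\le D/D_0\le \nu f_u$, where $D_0$ is a bare constant. A random energy model (REM) with short-range $p$-body interactions is then solved for large $\nu$, with errors uniform in $N$, at all temperatures above the Kauzmann point. The law $D\propto f_u$ holds down to $f_u\approx\nu^{-2}$ and fails beyond, with an explicit crossover function, eventually giving way to $D\sim f_u^{4/3}$. On both sides of the crossover $D$ is proportional to the number of unstable modes that remain when one is discarded from each unstable region. The configurational entropy per region is linear in $\ln f_u$ with slope $2/p$, up to a calculated $\ln\ln$ correction.

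## 1. Introduction

The instantaneous normal mode (INM) theory of diffusion[1] rests on the proposal that $D$ is proportional to the fraction $f_u$ of directions in which the potential energy curves downward. Simulations of water[2] support this and also show a linear relation between the configurational entropy $S_c$ and $\ln f_u$. A standing objection[3] is that an unstable mode need not lead to any lasting displacement.

Keyes[4] brought these questions into the REM[5,6] by counting each neighbor of lower energy as an unstable mode. He obtained $R\sim f_u$ for the mean hopping rate and $S_c=a+b\ln f_u$. The calculation used annealed averages and, for the most part, uncorrelated neighbor energies, which make $f_u$ exponentially small in $N$. It gave $b=2$, while $b=1$ per region was anticipated for liquids. The diffusion constant itself was not calculated. The distinction matters, because hops back and forth between two states contribute to $R$ and not to $D$.

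Later work improved the statistics of the landscape. Keyes, Chowdhary and Kim[7] introduced correlated neighbor energies and argued for $D\propto f_u$ in deeply supercooled states. Shell et al.[8] examined the extensivity of the saddle index. Sasai[9] used a generalized REM to express $b$ through the neighbor correlation. He also obtained a power law between $D$ and $f_u$ by identifying $1/D$ with an escape time over an assumed transition state. For a particle hopping among Gaussian site energies, Seki et al.[10] found that the mean rate bounds the effective-medium $D$ from above and equals it in infinite dimension. To our knowledge no lower bound on the true $D$ in terms of $f_u$ has been given for interacting regions, and the range of validity of the INM law has not been established.

In this article we supply both. We prove that at most one unstable mode per region can fail to contribute to $D$, whatever the energies (Eq 17). We then take a finite-dimensional REM of the type introduced in Ref. 11 and derive its quenched $f_u$ and $S_c$ (Eqs 11–14). For that model we find where and how $D\propto f_u$ breaks down (Eqs 19 and 20). No decoupling of successive hops is assumed.

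## 2. INM Calculations with Correlated Energies

As in Ref. 4, each of $N$ regions has $q=\nu+1$ states, and two configurations $x=(x_1,\dots,x_N)$ are neighbors if they differ in one region. The energy $E(x)$ is for now arbitrary, except that neighbors have unequal energies. The Gibbs weight is $\pi(x)=e^{-\beta E(x)}/Z$ with $\beta=1/T$, and $S_c=-\langle\ln\pi\rangle$.

The $q$ configurations that agree with $x$ outside region $i$ form a *slice*. Let $n_i(x)$ be the number of them that lie below $x$ in energy. Then

$$f_u=\frac{1}{N\nu}\sum_i\langle n_i\rangle. \tag{1}$$

In the *lattice REM* the regions occupy a periodic cubic lattice of any fixed dimension, and

$$E(x)=\sum_A \epsilon_A(x_A). \tag{2}$$

The groups $A$ are all the translates of a fixed finite list of finite shapes, which fit in the lattice without wrapping. Each $\epsilon_A$ is a table with one entry for each joint state $x_A$ of the group. All entries are independent centered Gaussians, with a variance $\Delta_A^2>0$ that depends only on the shape. Define

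$$\sigma^2=\sum_{A\ni i}\Delta_A^2,\qquad \Delta^2=\sum_{A\ni i}\frac{\Delta_A^2}{|A|},\qquad p=\frac{\sigma^2}{\Delta^2}. \tag{3}$$

If all groups have the same size, that size is $p$. The total energy has variance $N\Delta^2$, while a neighbor energy difference has variance $2\sigma^2$, as is appropriate for a liquid. We also put

$$L=\ln q,\qquad T_K=\frac{\Delta}{\sqrt{2L}},\qquad \tau=\frac{\sigma}{T},\qquad \theta=\frac{\tau^2}{2L}=p\Big(\frac{T_K}{T}\Big)^2. \tag{4}$$

For this model $\langle\cdot\rangle$ and $\Pr$ include the disorder average $\mathbb E$, as does $D$ below. We fix any $\eta\in(0,1)$ and suppose $T\ge T_K/(1-\eta)$. The symbol $o(1)$ refers to $q\to\infty$ and is uniform in $N$ and $T$. Positive constants $C,c$ depend only on $\eta$ and on the shapes and their variances. The standard normal density and distribution function are $\phi$ and $\Phi$.

**Quenched and annealed averages**

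At low $T$, $f_u$ is a negative power of $q$. We therefore need to compare quenched and annealed averages with a small *relative* error. This is done by annealing only a bounded block of regions.

*The block.* Let $\lambda=\Delta^2/(1-\eta)$. There is a set $K$ of bounded size, containing $i$ and every region that shares a group with $i$, such that

$$\sum_{A:\ \emptyset\ne A\cap K\subset U}\Delta_A^2\le\lambda|U|\qquad\text{for all }U\subset K. \tag{5}$$

To see this, let $V(\Lambda)$ be the sum of $\Delta_A^2$ over the groups that meet $\Lambda$. Sharing each $\Delta_A^2$ equally among its regions shows that $V(\Lambda)$ is at most $\Delta^2$ times the number of regions within interaction range of $\Lambda$. Hence $V(\Lambda)<\lambda|\Lambda|$ for a cube of large fixed side, or for the whole lattice if it is smaller than that cube.

Choose $K_0\subset\Lambda$ to minimize $V(K_0)-\lambda|K_0|$. It is nonempty, and minimality gives $V(K_0)-V(K_0\setminus U)\le\lambda|U|$, which is Eq 5 for $K_0$. If $K_1$ and $K_2$ satisfy Eq 5, so does their union: the groups that meet $K_1$ contribute at most $\lambda|U\cap K_1|$, and the others at most $\lambda|U\setminus K_1|$. A bounded union of translates of $K_0$ is the required $K$.

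Call a table *inner* if its group meets $K$, and let $J$ be a bound on the number of inner tables. We hold the other tables fixed; all estimates will be uniform in them. Their Gibbs weight $\mu(x)$ is uniform in the states of $K$. Then $\pi=\mu W/Y$, where

$$W(x)=\prod_{A\ \rm inner}e^{-\beta\epsilon_A(x_A)-\beta^2\Delta_A^2/2},\qquad Y=\sum_x\mu(x)W(x). \tag{6}$$

The annealed average is $\langle F\rangle_a=\mathbb E\sum_x\mu WF$, so $\langle F\rangle=\langle F/Y\rangle_a$. Under the annealed law $x$ is drawn from $\mu$, the inner entries used by $x$ are shifted by $-\beta\Delta_A^2$, and all other entries keep their original law.

*Marked configurations.* Mark at most three configurations, one of them $x$, and condition on the inner entries they use. Call these entries *good* if each is at least $-\beta\Delta_A^2-\delta\sqrt L$, with $\delta=\eta\Delta/(2\sqrt2J)$.

For any configuration $x'$, let $U$ be the set of regions of $K$ in which it agrees with a marked configuration. A given $U$ has $\mu$-weight at most $(3/q)^{|U|}$. The configuration $x'$ can use a marked entry of $A$ only if $A\cap K\subset U$. A good marked entry contributes at most $\exp(\beta^2\Delta_A^2/2+\delta\beta\sqrt L)$ to $W(x')$, and an unmarked entry contributes a factor of mean one.

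Let $Y'$ be the part of $Y$ with $U\neq\emptyset$. Since $\beta^2\lambda/2\le(1-\eta)L$ and $J\delta\beta\sqrt L\le\eta L/2$, Eq 5 gives for good entries

$$\mathbb E[Y'\mid\text{marked}]\le\sum_{U\ne\emptyset}(3q^{-\eta})^{|U|}q^{\eta/2}\le Cq^{-\eta/2},\qquad \mathbb E[Y-Y'\mid\text{marked}]\le1. \tag{7}$$

*Upper comparison.* Mark $x$ alone, and let $\hat Y$ be the part of $Y$ from configurations with good entries. Gaussian tails give $\mathbb E\hat Y=\Pr_a(\text{good})\ge1-Cq^{-c}$. Eq 7 gives $\mathbb E\hat Y^2\le\langle Y1_{\rm good}\rangle_a\le1+Cq^{-c}$. Hence $\mathbb E|Y-1|\le Cq^{-c}$.

We strengthen the lower tail with Hoeffding's blocking device[12]. Let $M=\lfloor q^{\eta/4}\rfloor$, and in each region of $K$ choose $M$ disjoint sets of $\lfloor q/M\rfloor$ states. Define $Y_k$ like $Y$, but with the states of $K$ uniform on the $k$th sets. The $Y_k$ use disjoint entries, so they are independent and identically distributed. Eq 7 holds for them with $6q^{-3\eta/4}$ in place of $3q^{-\eta}$, so again $\mathbb E|Y_k-1|\le Cq^{-c}$.

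Now $Y$ is the average of $M^{-1}\sum_kY_k$ over all choices of the sets. By convexity, $\mathbb Ee^{-MY}\le(e^{-1}+Cq^{-c})^M$. Markov's inequality then gives $\Pr(Y<1-1/L)\le e^{-M/2L}$ for large $q$. Thus for any $F\ge0$,

$$\langle F\rangle\le(1+o(1))\langle F\rangle_a+e^{-M/2L}\max F. \tag{8}$$

The last term will always be negligible, since it is smaller than any power of $q$ and $\tau^2\le 2pL$.

*Lower comparison.* For any event $H$, the Schwarz inequality gives

$$\Pr(H)=\langle 1_H/Y\rangle_a\ge\frac{\Pr_a(H)^2}{\langle Y1_H\rangle_a}. \tag{9}$$

To use Eq 7 in the denominator we must know that the marked entries are good. Define the *depth* of region $i$ as $y_i=-\sigma^{-1}\sum_{A\ni i}\epsilon_A(x_A)$. Under the annealed law $y=y_i$ is normal with mean $\tau$ and variance one. The other members of the slice have independent standard normal depths $g_1,\dots,g_\nu$, and $n=n_i$ counts those with $g_l>y$.

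Mark $x$ and one or two other members of its slice. Let $H$ be an event determined by the marked depths, on which $x$ is the shallowest. Given a depth $y'$, the corresponding entry of a table $A\ni i$ is Gaussian with mean $-y'\Delta_A^2/\sigma$ and variance at most $\Delta_A^2$. The remaining marked entries are independent of the depths and have mean $-\beta\Delta_A^2$. So if no marked depth exceeds $\tau+\delta\sqrt L/2\sigma$, the entries are good with probability $1-o(1)$. Each $g_l$ exceeds that value with probability at most $q^{-c}e^{-\tau^2/2}$. Therefore

$$\Pr\nolimits_a(H\cap\text{good})\ge(1-o(1))\big[\Pr\nolimits_a(H)-2q^{-c}e^{-\tau^2/2}\big]. \tag{10}$$

**Unstable modes and the configurational entropy**

Take $H=\{g_l>y\}$, for which $\Pr_a(H)=\Phi(-\tau/\sqrt2)\ge ce^{-\tau^2/2}$. Eq 8 bounds $\Pr(H)$ from above. Eq 9 applied to $H\cap\text{good}$, together with Eqs 7 and 10, bounds it from below. Averaging over $l$,

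$$f_u=(1+o(1))\,\Phi(-\tau/\sqrt2). \tag{11}$$

For the entropy, Gaussian integration by parts gives

$$\langle E\rangle=-\beta\sum_A\Delta_A^2(1-Q_A),$$

where $Q_A$ is the probability that two independent Gibbs samples agree on $A$. For $i\in A$, $Q_A$ is at most the probability that they agree at $i$. With $x$ alone marked, that is at most $\langle Y'/Y\rangle\le\langle\min(1,2Y')\rangle+\Pr(Y<1/2)$. By Eqs 7 and 8 this is at most $Cq^{-c}$.

Hence $\langle E\rangle=-N\beta\Delta^2[1+O(q^{-c})]$ throughout the temperature range. Integrating from $\beta=0$ to obtain $\mathbb E\ln Z$, we find

$$S_c/N=\ln q-\tau^2/2p+o(1). \tag{12}$$

This is the entropy expected[11] for such models, and it identifies $T_K$ as the Kauzmann temperature. Eq 11 implies $[\Phi^{-1}(f_u)]^2=\tau^2/2+o(1)$, so the temperature can be eliminated:

$$S_c/N=\ln q-p^{-1}[\Phi^{-1}(f_u)]^2+o(1). \tag{13}$$

When $f_u\to0$ as well, this becomes

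$$S_c/N=\ln q+\frac2p\ln f_u+\frac1p\ln\Big(4\pi\ln\frac1{f_u}\Big)+o(1). \tag{14}$$

The leading slope agrees with Sasai's annealed formula[9] when his neighbor correlation is set to $1-p/N$.

**Unstable modes and the diffusion constant**

In this subsection the landscape is arbitrary. The rate from $x$ to a neighbor $x'$ is $R_0\min(1,e^{-\beta[E(x')-E(x)]})$, as in Ref. 4. The equilibrium flux across the edge $e=\{x,x'\}$ is $R_0w_e$ in either direction, with $w_e=\min(\pi(x),\pi(x'))$. Assigning each edge to its upper end gives $\sum_ew_e=\sum_i\langle n_i\rangle$. The uphill and downhill rates are therefore equal, and

$$R=2R_0N\nu f_u. \tag{15}$$

This is a familiar consequence of detailed balance. It supplies the formula for the uphill rate, valid for any neighbor distribution, that was sought in Ref. 4.

To define $D$ we must say how far a hop carries matter. A state specifies a local structure but not which molecules occupy it, so a closed cycle of rearrangements can leave a net displacement. We assign to the change $\alpha\to\alpha'$ of region $i$ a fixed displacement $u_i(\alpha,\alpha')=-u_i(\alpha',\alpha)$ along one axis. A hop followed by its reverse thus achieves nothing. For $\alpha<\alpha'$ the $u_i$ are uncorrelated, independent of the energies, and have mean zero and variance $\ell^2$.

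Let $X_i(t)$ be the displacement accumulated by region $i$, and let $D_i=\lim_{t\to\infty}\langle X_i(t)^2\rangle/2t$. Then $D$ is the average of $D_i$ over $i$ and over the displacements, and $D_0=R_0\ell^2$. If successive hops were uncorrelated, Eq 15 would give the INM law $D=D_0\nu f_u$.

The exact value is given by the standard variational formula[13]

$$D_i=R_0\min_\chi\sum_{e=\{x,x'\}}w_e\,[u_i(x,x')+\chi(x')-\chi(x)]^2, \tag{16}$$

where $u_i=0$ on edges that change another region. Indeed, the condition for a minimum says that $X_i(t)+\chi(x(t))$ is a martingale. Its variance grows at twice the rate in Eq 16, and $\chi$ is bounded. From here on $D_i$ includes the average over displacements. The choice $\chi=0$ gives $D_i\le D_0\langle n_i\rangle$.

For a lower bound, discard the edges that change other regions. The sum then separates into slices. Order one slice by increasing energy, with weights $\pi_1\ge\dots\ge\pi_q$ and $\pi_{q+1}=0$. For $k<l$ we have $w_{kl}=\pi_l=\sum_{m\ge l}(\pi_m-\pi_{m+1})$. The slice therefore contributes

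$$\sum_m(\pi_m-\pi_{m+1})\sum_{k<l\le m}[u_{kl}+\chi_l-\chi_k]^2 .$$

Each inner sum is at least the squared distance from the vector $(u_{kl})$, of dimension $\binom m2$, to the subspace of gradients, of dimension $m-1$. The mean of that squared distance is $\ell^2\binom{m-1}2$. Summing by parts, the mean contribution of the slice is at least $\ell^2\sum_m\pi_m(m-2)_+$, where $(s)_+=\max(s,0)$. The $m$th member of the slice has $n_i=m-1$. We conclude that *for every landscape and all $N$, $\nu$ and $T$,*

$$\nu f_u-1\ \le\ \frac1N\sum_i\langle(n_i-1)_+\rangle\ \le\ \frac D{D_0}\ \le\ \nu f_u. \tag{17}$$

The middle inequality is an equality at $T=\infty$, where one function $\chi(x_i)$ is optimal in every slice. Whenever $\nu f_u$ is large, Eq 17 proves the INM law with relative error at most $1/\nu f_u$.

There is also a general entropy bound. Let $s$ be the entropy of one region conditional on all the others, averaged over regions. Within a slice $n_i$ merely relabels the states. A nonnegative integer variable of mean $m$ has entropy at most $1+\ln(1+m)$, which is the idea behind Massey's guessing inequality[14]. Thus $s\le1+\ln(1+\nu f_u)$, and Eq 17 gives $D/D_0\ge e^{s-1}-2$.

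When $\nu f_u$ is small we need a better upper bound. If $n_i(x)=1$, let $\chi(x)$ be the displacement of the unique downhill hop of region $i$. Otherwise let $\chi(x)=0$. In each slice the bracket in Eq 16 then vanishes on the edge joining the two lowest members. It has variance $2\ell^2$ on the other edges of the second member, and $\ell^2$ on the rest.

A hop of another region $j$ can change $\chi$ only if $j$ interacts with $i$, written $j\sim i$. The mean square change is then at most $2\ell^2$ for each end of the edge that has $n_i=1$. Let $R_0r_j(x)$ be the total rate for region $j$ to leave its state. Collecting terms,

$$D_i/D_0\le\langle(n_i+1)1_{n_i\ge2}\rangle+2\sum_{j\sim i}\langle r_j1_{n_i=1}\rangle. \tag{18}$$

**The range of the INM law**

We return to the lattice REM, in which all regions are statistically equivalent. We first show that, uniformly in $N$ and $T$,

$$\frac{D}{D_0\nu f_u}=\Phi(\xi)+o(1),\qquad \xi=2\sqrt{\ln q}-\frac{\sigma}{\sqrt2\,T}. \tag{19}$$

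By Eq 11, $\xi=2\sqrt{\ln q}+\Phi^{-1}(f_u)+o(1)$, so this is a relation between $D$ and $f_u$ alone.

Let a star denote the annealed law conditioned on $g_1>y$. By symmetry among the $g_l$, $\langle\psi(n)\rangle_a=\langle n\rangle_a\langle\psi(n)/n\rangle_*$ whenever $\psi(0)=0$. Write $y=\frac12(y+g_1)-\frac12(g_1-y)$. The first term is normal with mean $\tau/2$ and variance $1/2$. It is independent of the second, also after conditioning, so $y$ has density at most $\pi^{-1/2}$.

For fixed $k$, the $k$ largest of $g_2,\dots,g_\nu$ all equal $\sqrt{2L}+o(1)$ in probability. It follows that $\Pr_*(2\le n\le k)\to0$ for every $k$, and that $\Pr_*(n\ge2)=\Pr_*(y<\sqrt{2L})+o(1)$.

The last probability is $\Phi(\xi)+o(1)$. For $\tau\ge\sqrt L$ this holds because the overshoot $g_1-y$ tends to zero in probability. For $\tau<\sqrt L$ the probability is at least $\Phi(\xi)$, which tends to one. Hence both $\langle(n-1)_+\rangle_a$ and $\langle(n+1)1_{n\ge2}\rangle_a$ equal $[\Phi(\xi)+o(1)]\langle n\rangle_a$.

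Consider next the last term of Eq 18. Given the entries used by $x$, the other members of the slices of $i$ and $j$ use disjoint entries. So

$$\langle r_j1_{n_i=1}\rangle_a=\nu\big\langle\min(1,e^{\tau(g-y_j)})\,h(y_i)\big\rangle_a,$$

where $g$ is an independent standard normal variable and $h(y)=\Pr_a(n=1\mid y)$.

If $\kappa$ is the correlation of $y_i$ and $y_j$, then given $g-y_j$ the depth $y_i$ is normal with variance $1-\kappa^2/2\ge1/2$. The term is therefore at most $\pi^{-1/2}\langle r_j\rangle_a\int h\,dy$. Detailed balance gives $\langle r_j\rangle_a=2\langle n\rangle_a$. The integral is the mean gap between the two largest of $\nu$ standard normal variables, which is $O(L^{-1/2})$. The term is thus $o(1)\langle n\rangle_a$, and Eqs 8, 11 and 18 give the upper bound in Eq 19.

For the lower bound, write $\langle(n-1)_+\rangle=\nu f_u-\Pr(n\ge1)$. Eq 11 applied to the first term and Eq 8 to the second show that this is at least $\langle(n-1)_+\rangle_a-o(1)\langle n\rangle_a$. Eq 17 completes the proof of Eq 19.

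It remains to find $D$ beyond the crossover. We show that for each fixed $\theta\in(0,p)$ and large $q$, uniformly in $N$,

$$\langle(n-1)_+\rangle\le\frac D{D_0}\le C\langle(n-1)_+\rangle,\qquad \frac D{D_0}=q^{\gamma(\theta)+o(1)}, \tag{20}$$

where constants may now depend on $\theta$, and

$$\gamma(\theta)=\begin{cases}1-\theta/2,&\theta\le4,\\ -(\sqrt\theta-1)^2,&4\le\theta\le9,\\ 2-2\theta/3,&\theta\ge9.\end{cases}$$

For $\theta\le4$ we have $\Phi(\xi)\ge1/2$, and Eq 20 follows from the preceding argument and Eq 11. So let $\theta>4$. Put $\bar n(y)=\nu\Phi(-y)$, the annealed mean of $n$ at depth $y$, and $I=\langle\min(\bar n,\bar n^2)\rangle_a$.

*Upper bound.* Since $(n+1)1_{n\ge2}\le3\min(n,n(n-1))$, the first term of Eq 18 has annealed value at most $3I$. In the second term use $h\le\psi=\min(1,\bar n)$. Both $\psi$ and the rate factor decrease with depth, and $y_i$ and $y_j$ have the same law. By the rearrangement inequality, replacing $y_i$ by $y_j=y$ can only increase the average. The weight

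$$\phi(y-\tau)\,\phi(g)\min(1,e^{\tau(g-y)})=\phi(y)\,\phi(g)\,e^{\tau\min(y,g)-\tau^2/2}$$

is symmetric in $y$ and $g$, and $\psi(y)\le\psi(\min(y,g))$. Hence

$$\langle r_j1_{n_i=1}\rangle_a\le2\langle\bar n\psi\rangle_a=2I. \tag{21}$$

Only boundedly many $j$ interact with $i$, so Eq 8 gives $D\le CD_0I$.

*Lower bound.* Define $y_0$ by $\bar n(y_0)=1$, so that $y_0=\sqrt{2L}+o(1)$. The ratio $\phi(y)/\Phi(-y)$ is increasing and is at most $y+1$ for $y\ge0$. For $y<y_0$ we therefore have

$$\bar n(y)\le e^{(y_0+1)(y_0-y)},\qquad \phi(y-\tau)\le\phi(y_0-\tau)\,e^{-(\tau-y_0)(y_0-y)}.$$

Because $\theta>4$, we have $\tau-2y_0-1\ge cy_0$. The range $y<y_0$ thus contributes at most $C\phi(\tau-y_0)/y_0$ to $I$. The interval $[y_0,y_0+1/y_0]$ alone contributes at least $c\phi(\tau-y_0)/y_0$. It follows that $\langle\bar n^21_{y\ge y_0}\rangle_a\ge cI$.

Now mark $x$ and two other members of its slice, and take $H=\{g_1,g_2>y\ge y_0\}$. Then

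$$\Pr\nolimits_a(H)=\nu^{-2}\langle\bar n^21_{y\ge y_0}\rangle_a\ge q^{-\theta+2\sqrt\theta-3+o(1)}.$$

This far exceeds $e^{-\tau^2/2}=q^{-\theta}$, so the correction in Eq 10 is negligible.

Let $H'$ be the part of $H\cap\text{good}$ on which all the other $g_l$ are below $y$. Given the marked entries, this extra condition has probability at least $(1-1/\nu)^{\nu-2}\ge e^{-1}$. By Eq 7, $\langle Y1_{H'}\rangle_a\le(1+o(1))\Pr_a(H\cap\text{good})$. Eq 9 then gives $\Pr(H')\ge c\Pr_a(H)$. The events $H'$ for the $\binom\nu2$ choices of the marked pair are disjoint, and each implies $n=2$. Hence $\langle(n-1)_+\rangle\ge\Pr(n=2)\ge cI$.

With Eq 17, both $D/D_0$ and $\langle(n-1)_+\rangle$ lie between constant multiples of $I$. Finally, setting $y=v\sqrt{2L}$ and using Laplace's method,

$$\frac{\ln I}{L}\to\max_{v\ge0}\Big[\min\{1-v^2,\,2-2v^2\}-(\sqrt\theta-v)^2\Big].$$

The maximum is at $v=1$ for $4<\theta\le9$ and at $v=\sqrt\theta/3$ for $\theta\ge9$. This proves Eq 20.

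## 3. Discussion

The proportionality of $R$ and $f_u$ is an identity, so it cannot by itself test INM theory. Eq 17 does test it. The objection that unstable modes may be non-diffusive[3] is correct, but in this class of models it can remove no more than one mode per region. Eq 20 shows that discarding that one mode gives the right order of magnitude of $D$ even where $f_u$ does not.

In the lattice REM the INM law holds above $T_*=\sigma/\sqrt{8\ln q}=\frac12\sqrt p\,T_K$, at which $f_u=\nu^{-2+o(1)}$. For $p<4$, and in particular for pair interactions, this covers the entire liquid range. For $p>4$, as when each group is a region and its six nearest neighbors, the law fails in the equilibrium liquid. For $\theta>9$, which requires $p>9$, Eq 20 reads $D/D_0=\nu^{2+o(1)}f_u^{4/3}$. The exponent has a simple origin. A nearly degenerate pair of states, which is enough for hopping, has weight of order $e^{-\tau^2/4}$. Diffusion needs a triangle of states, which has weight of order $e^{-\tau^2/3}$.

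The breakdown does not coincide with the onset of activated motion. Comparing $y\approx\tau$ with $\max_lg_l\approx\sqrt{2L}$ and using Eq 8, we see that almost every region has $n=0$ once $\theta>1$, that is, below $2T_*$. Between $2T_*$ and the larger of $T_*$ and $T_K$, the rare unstable regions carry all the diffusion and the INM law still holds.

The law does fail in the uncorrelated model of Ref. 4. With a single Gaussian energy distribution, that model is one group containing all regions, with $\tau^2\propto N$ at fixed $\nu$. If its annealed weights are used in Eq 16, then Eqs 18 and 21 give $D/D_0\le CN\nu^2e^{-\tau^2/3}$, whereas $f_u=\Phi(-\tau/\sqrt2)$. The ratio $D/R$ therefore vanishes exponentially with $N$.

Eq 14 shows that the entropy slope $b=2/p$ measures the order of the interactions. The value $b=2$ belongs to independent regions, and the value $b=1$ anticipated for liquids belongs to pair interactions. In the latter case Eqs 14 and 19 give $D/D_0=e^{S_c/N}$ up to a factor of order $[\ln(1/f_u)]^{-1/2}$. This is the form proposed by Dzugutov[15], with $S_c$ in place of the pair entropy.

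These results concern discrete states, with the mode count of Ref. 4 and the displacement rule stated above. They are not statements about the Hessian of a molecular potential. The low-temperature exponents also rely on every two states of a region being connected. The lattice REM formulas require large $q$ and $T>T_K$, while Eq 17 is free of both restrictions.

**REFERENCES**

1. G. Seeley and T. Keyes, J. Chem. Phys. **91**, 5581 (1989).

2. E. La Nave, A. Scala, F. W. Starr, F. Sciortino and H. E. Stanley, Phys. Rev. Lett. **84**, 4605 (2000).

3. J. D. Gezelter, E. Rabani and B. J. Berne, J. Chem. Phys. **107**, 4618 (1997).

4. T. Keyes, Phys. Rev. E **62**, 7905 (2000), e-print cond-mat/0005160.

5. B. Derrida, Phys. Rev. B **24**, 2613 (1981).

6. J. D. Bryngelson and P. G. Wolynes, J. Phys. Chem. **93**, 6902 (1989).

7. T. Keyes, J. Chowdhary and J. Kim, Phys. Rev. E **66**, 051110 (2002).

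8. M. S. Shell, P. G. Debenedetti and A. Z. Panagiotopoulos, Phys. Rev. Lett. **92**, 035506 (2004), e-print cond-mat/0305665.

9. M. Sasai, J. Chem. Phys. **118**, 10651 (2003), e-print cond-mat/0303520.

10. K. Seki, K. Bagchi and B. Bagchi, J. Chem. Phys. **144**, 194106 (2016), e-print arXiv:1601.01036.

11. M. Campellone, S. Franz and G. Parisi, e-print cond-mat/9803136; S. Franz, G. Parisi and F. Ricci-Tersenghi, e-print arXiv:0711.4780.

12. W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).

13. C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986); H. Spohn, *Large Scale Dynamics of Interacting Particles* (Springer, 1991).

14. J. L. Massey, Proc. IEEE Int. Symp. Inf. Theory, p. 204 (1994).

15. M. Dzugutov, Nature **381**, 137 (1996).
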